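\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}
\def\pr#1{\P\left\{#1\right\}}
\def\eps{\varepsilon}\def\al{\alpha}\def\ph{\varphi}
\def\ind{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mw}{mw}

\title{Optimal Small Deviation Bounds\\ for Gaussian and Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best lower bound for the small deviation probability of a Gaussian or symmetric $\al$-stable process that follows from a majorant of its covering numbers, and the best one that follows from a majorant of its Dudley metric. The results hold for all $0<\al\le2$ without regularity assumptions. They contain the bounds of Talagrand and of Aurzada and Lifshits, and improve the order in the critical stable case. We also show that the small deviations of every stable process are, up to constants, those of its conditionally Gaussian version. This proves a conjecture of Aurzada, Lifshits and Linde, and extends Mourtada's characterization of Gaussian small ball probabilities to stable processes.
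\end{abstract}

\section{Introduction and main results}
\subsection{Motivation}

Metric entropy is the most accessible general tool for bounding small deviation probabilities from below. The purpose of this article is to find out exactly how much it can give, and how much more is gained from knowing the whole metric.

We first fix the notation. Let $0<\al\le2$. By an $\al$-stable process we mean a symmetric one, and a centered Gaussian one if $\al=2$. The letter $g$ denotes a standard normal variable. We put $\xi=g$ if $\al=2$, and otherwise $\E e^{iu\xi}=e^{-|u|^\al}$. Parameter sets $T$ are countable, which is no restriction for separable processes. The Dudley metric $\rho_X$ of $X$ is defined by $X(s)-X(t)\overset{d}{=}\rho_X(s,t)\,\xi$, and $N_X(\eps)$ is the least number of closed $\rho_X$-balls of radius $\eps$ that cover $T$. We study
\[
 \ph_X(\eps):=-\log\pr{\osc_TX\le\eps},\qquad \osc_Ax:=\sup_{s,t\in A}|x(s)-x(t)|.
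\]
The letters $c,C$ denote positive constants that depend only on $\al$ and may change at each occurrence. As $\eps\to0$, we write $f\preceq h$ if $\limsup f/h<\infty$, and $f\approx h$ if $f\preceq h\preceq f$.

Talagrand \cite{T93} (see \cite[p.~257]{Led}) proved that $N_X\le\Psi$ implies $\ph_X\preceq\Psi$ for Gaussian $X$ and $\Psi$ of polynomial type. Aurzada and Lifshits extended this as follows.

\begin{thmA}[{\cite[Theorems 2 and 4]{AL}}]
Let $N_X\le\Psi$, where $\Psi$ is continuous and non-increasing and $\Psi(\eps/2)\le C_2\Psi(\eps)$. If $\al<2$, assume $C_2<2^\al$. Let $\sigma$ be the diameter of $T$. Then, with constants $K_0$ and $K=K(\al,C_2)$,
\[
 \ph_X(K_0\eps)\le K\int_\eps^\sigma\frac{\Psi(u)}u\,du,\qquad 0<\eps\le\sigma/2 .
\]
\end{thmA}

They treated certain larger majorants separately, and asked what techniques beyond uniform chaining can give for stable processes. Weber \cite{Web} used majorizing measures in the Gaussian case. His bound for $\ph_X$ has the form $n\log(1/\eps)$, where $n$ is the size of a suitable partition into sets of uniformly small diameter. Recently Mourtada \cite{Mou} characterized $\ph_X$ for each Gaussian process through the covering numbers and local widths of the \emph{convex hull} of its increments. This characterization uses more than the metric of $T$, as it must: processes with comparable metrics can have very different small deviations, cf.\ \cite{Web}. For stable processes, Aurzada, Lifshits and Linde \cite{ALL} conjectured that $\ph_X$ is governed by the conditionally Gaussian version of $X$.

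We consider three levels of information about $X$. The first is an entropy majorant, that is, a non-increasing function $\Psi:(0,\infty)\to\{1,2,\dots\}$ that equals $1$ for large arguments. Set
\[
 \ph_\Psi(\eps):=\sup\{\ph_X(\eps): N_X\le\Psi\},\qquad
 I_\Psi(\eps):=\int_\eps^\infty\frac{\Psi(u)-1}{u}\,du .
\]
Real-valued majorants are handled by taking integer parts.

The second is a majorant of the metric. Let $\theta:=\min(1,\al)$, and call $\rho$ a \emph{distance} if $\rho^\theta$ is a pseudometric; every $\rho_X$ is a distance. Let $(T,\rho)$ be totally bounded, with covering numbers $N$. We say that $X$ is \emph{dominated} if $\rho_X\le\rho$, and set
\[
 \ph^*(\eps):=\sup\{\ph_X(\eps): X \text{ is dominated}\}.
\]
We find the order of $\ph_\Psi$ and $\ph^*$ in all cases. The third level is the law of $X$ itself, where we settle the conjecture of \cite{ALL}.

The results are stated in Sections~\ref{s:g} and~\ref{s:s} and illustrated in Section~\ref{s:ex}. Section~\ref{s:ch} contains the constructions common to all $\al$. The Gaussian and stable proofs are given in Sections~\ref{s:pg} and~\ref{s:ps}, and Section~\ref{s:con} contains some remarks.

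\subsection{The Gaussian case}\label{s:g}
For $\al=2$ let
\[
 J_\Psi(\eps):=\inf\Big\{n\ge1:\int_0^\infty\sqrt{\log_+(\Psi(u)/n)}\,du\le\eps\Big\},\qquad \inf\emptyset=\infty .
\]

\begin{thm}\label{t:ge}
Let $\al=2$. For every entropy majorant $\Psi$ and every $\eps>0$,
\[
 c\,(I_\Psi+J_\Psi)(C\eps)\le1+\ph_\Psi(\eps)\le C\,(I_\Psi+J_\Psi)(c\eps).
\]
\end{thm}

For the metric version, recall that $\gamma_2(A)=\inf\sup_{t\in A}\sum_{n\ge0}2^{n/2}\diam A_n(t)$. The infimum is over increasing sequences of partitions $\mathcal A_n$ of $A$ with $|\mathcal A_0|=1$ and $|\mathcal A_n|\le2^{2^n}$, and $A_n(t)$ is the cell containing $t$. Let $M(\eps)$ be the least number of sets $A$ with $\gamma_2(A)\le\eps$ that cover $T$. Clearly $M\ge N$.

\begin{thm}\label{t:gm}
Let $\al=2$. For every $(T,\rho)$ and every $\eps>0$,
\[
 c\,(I_N+M)(C\eps)\le1+\ph^*(\eps)\le C\,(I_N+M)(c\eps).
\]
\end{thm}

{\bf Comments.}
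\smallskip

1. If $\Psi(u/2)\le C_2\Psi(u)$, then $J_\Psi\le K(C_2)\Psi$ by dominated convergence. So Theorem~\ref{t:ge} contains the Gaussian part of Theorem~A. For $\log\Psi(u)\approx u^{-\gamma}|\log u|^{-\beta}$, the inequality $J_\Psi\big(\int_0^\delta\sqrt{\log\Psi}\,du\big)\le\Psi(\delta)$ gives Theorem~3 of \cite{AL}.
\smallskip

2. The upper bound in Theorem~\ref{t:gm} is a short consequence of generic chaining and the Gaussian correlation inequality. The main point is that it is attained on \emph{every} metric space.

\subsection{Stable case}\label{s:s}
Let now $0<\al<2$, and define
\[
 J_\Psi(\eps):=\begin{cases}
 \displaystyle\Big(\frac1\eps\int_0^\eps\Psi(u)^{1/\al}\,du\Big)^{\al},&1<\al<2,\\[3mm]
 \displaystyle\frac{\al}{\eps^\al}\int_0^\eps u^{\al-1}\Psi(u)\,du,&0<\al\le1.
 \end{cases}
\]

\begin{thm}\label{t:se}
Let $0<\al<2$. For every entropy majorant $\Psi$ and every $\eps>0$,
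\[
 c\,(I_\Psi+J_\Psi)(\eps)\le1+\ph_\Psi(\eps)\le C\,(I_\Psi+J_\Psi)(\eps).
\]
\end{thm}

Every $\al$-stable process on $T$ can be represented as the integral of functions $f_t\in L_\al(m)$ against an $\al$-stable random measure with control measure $m$, and then $\rho_X(s,t)=\|f_s-f_t\|_\al$, see \cite{ST}. Call a family $(f_t)$ on a $\sigma$-finite measure space \emph{admissible} if $\|f_s-f_t\|_\al\le\rho(s,t)$ for all $s,t$. Put
\[
 \Omega(\eps):=\eps^{-\al}\sup_{f\text{ admissible}}\int\sup_{\rho(s,t)\le\eps}|f_s-f_t|^\al\,dm,
 \qquad \Phi:=I_N+N+\Omega .
\]

\begin{thm}\label{t:sm}
Let $0<\al<2$. For every $(T,\rho)$ and every $\eps>0$,
\[
 c\,\Phi(\eps)\le1+\ph^*(\eps)\le C\,\Phi(\eps).
\]
All dominated processes are a.s.\ bounded if and only if $\Omega(1)<\infty$.
\end{thm}

For $\al\le1$ the quantity $\Omega$ is explicit. Given a finite $F\subset T$, take a minimal spanning tree of $(F,\rho)$, and let $\ell_F(\eps)$ be the sum of $\rho(e)^\al$ over its edges $e$ with $\rho(e)\le\eps$.

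\begin{prop}\label{p:mst}
If $0<\al\le1$, then $\frac18\sup_F\ell_F(\eps)\le\eps^\al\Omega(\eps)\le\sup_F\ell_F(\eps)$.
\end{prop}

We turn to an individual process. Let $\Pi=\{(y_j,v_j)\}$ be a Poisson process with intensity $c_\al y^{-1-\al}dy\,m(dv)$, $y>0$, and let $g_j$ be independent standard normal variables, independent of $\Pi$. For a suitable $c_\al$ we may take (cf.\ \cite{MP,ST})
\begin{equation}\label{lepage}
 X(t)=\sum_jg_jx_j(t),\qquad x_j(t):=y_jf_t(v_j).
\end{equation}
Given $\Pi$, this process is Gaussian. Let $\psi(\eps):=-\log\pr{\osc_TX\le\eps\mid\Pi}$.

\begin{thm}\label{t:q}
For every $\al$-stable process, $0<\al<2$, and every $\eps>0$,
\[
 c\,\E\,\psi(C\eps)\le\log\E\,e^{c\psi(C\eps)}\le\ph_X(\eps)\le\E\,\psi(\eps).
\]
\end{thm}

For a finite-dimensional symmetric convex body $K$ in a Hilbert space with unit ball $B$, let $\mw(K)$ be its Gaussian mean width and $N(K,r)$ its covering numbers. Following \cite{Mou}, put
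\[
 s(K,u):=\sup\big\{s>0:\ \mw\big(K\cap \tfrac u{\sqrt s}B\big)\ge u\ \text{ or }\ \log N\big(K,\tfrac u{\sqrt s}\big)\ge s\big\},\qquad\sup\emptyset=0 .
\]

\begin{cor}\label{c:mou}
Let $T$ be finite, and let $K_\Pi\subset\ell_2$ be the convex hull of the vectors $(x_j(s)-x_j(t))_j$, $s,t\in T$. Then
\[
 c\,\E\,s(K_\Pi,C\eps)\le\ph_X(\eps)\le1+C\,\E\,s(K_\Pi,c\eps),\qquad\eps>0 .
\]
\end{cor}

{\bf Comments.}
\smallskip

1. Put $q_k=2^{-k\al}\Psi(2^{-k}\eps)$, $k\ge0$. Then $J_\Psi(\eps)$ is comparable to the $\ell_p$ quasi-norm of $(q_k)$ with $p=1/\max(1,\al)$. For $C_2<2^\al$ this is of order $\Psi(\eps)$, which gives the stable part of Theorem~A. Theorem~5 of \cite{AL} needs a regularity condition and has the larger quasi-norm with $p=1/(1+\al)$.
\smallskip

2. The quantity $\eps\,\Omega(\eps)^{1/\al}$ is a local form of the constant in Talagrand's problem on boundedness under increment conditions \cite{T90}, and of the Lipschitz summing norm of \cite{FJ}.
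\smallskip

3. Let $R(\eps)=\eps^{-\tau}L(1/\eps)^\tau$, with $\tau>0$ and $L$ slowly varying. Conjecture~5.1 of \cite{ALL} asserts that each of the relations $\ph_X\preceq R$ and $R\preceq\ph_X$ is equivalent to the same relation for $\psi$, holding a.s. Two of the four implications were proved there, and Theorem~\ref{t:q} gives the other two. If $\ph_X\preceq R$, then $\psi\preceq R$ a.s., by the exponential Chebyshev inequality and the Borel--Cantelli lemma along $\eps=2^{-k}$. If $R\preceq\psi$ a.s., then $R\preceq\E\psi$ by Fatou's lemma, and hence $R\preceq\ph_X$. This applies to every norm that is a supremum of countably many linear functionals: let $T$ consist of these functionals and their negatives.

\subsection{Some examples}\label{s:ex}

{\bf Example 1 (Critical entropy).} Let $\al<2$ and $\Psi(\eps)\approx\eps^{-\al}|\log\eps|^{-\beta}$. For $\beta>\max(1,\al)$, Theorem~\ref{t:se} gives
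\[
 \ph_\Psi(\eps)\approx\eps^{-\al}|\log\eps|^{\max(1,\al)-\beta}.
\]
The upper bounds in Theorem~7 of \cite{AL} are $\eps^{-\al/(\beta-\al)}$ for $\beta<1+\al$, $\eps^{-\al}|\log\eps|^{1+\al}$ for $\beta=1+\al$, and $\eps^{-\al}|\log\eps|^{1+\al-\beta}$ for $\beta>1+\al$. All three are improved, the first by a power of $\eps$. For $\beta\le\max(1,\al)$ we have $\ph_\Psi=\infty$. $\Box$
\medskip

{\bf Example 2 (Interval).} Let $\al\le1$, let $T$ be dense in $[0,1]$, and let $\rho(s,t)=|s-t|^{1/\al}$. Here $J_N=\infty$, so covering numbers give no bound. But $\ell_F\le1$, and hence every dominated process is bounded and satisfies $\ph_X(\eps)\preceq\eps^{-\al}$. $\Box$
\medskip

{\bf Example 3 (Trees).} Let $T$ be the vertex set of a rooted tree. Let $X(t)$ be the sum of $\sigma_e\xi_e$ over the edges $e$ between the root and $t$, where $\sigma_e\ge0$ and the $\xi_e$ are independent copies of $\xi$.

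\begin{prop}\label{p:tree}
Let $\al<2$ and $S(\eps):=\sum_e\log(1+(\sigma_e/\eps)^\al)$. Then
$cS(\eps)\le\ph_X(\eps)\le C(1+S(\eps))$, and $X$ is a.s.\ bounded if and only if $\sum_e\sigma_e^\al<\infty$.
\end{prop}

On the binary tree with $\sigma_e=2^{-n/\al}n^{-\beta/\al}$ at level $n$, the process is therefore bounded exactly when $\beta>1$, and then $\ph_X(\eps)\approx\eps^{-\al}|\log\eps|^{1-\beta}$. This answers the questions on the critical stable tree in Example~4 of \cite{AL}. For related work on the boundedness of discounted branching random walks see \cite{Zh}. $\Box$

\section{The chaining technique}\label{s:ch}

By homogeneity, it suffices to treat one value of $\eps$ in each proof.

A \emph{link} is a pair $e=(s,t)$ together with a tolerance $b_e>0$. A function $x$ \emph{respects} it if $|x(s)-x(t)|\le b_e$. Let $h(u):=-\log\pr{|g|\le u}$, so that
\begin{equation}\label{h}
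 h(u)\le C\log(1+1/u)\quad(u>0),\qquad h(u)\le Ce^{-u^2/2}\quad(u\ge1).
\end{equation}
For a Gaussian process with Dudley metric $d$, we call $h(b_e/d(e))$ the \emph{cost} of $e$. By the Khatri--\v Sid\'ak inequality, the process respects a countable family of links with probability at least $\exp(-\text{total cost})$. A bound for the process on a $d$-dense set extends a.s.\ to $T$.

We shall also need bump functions. Given a distance $D$, a centre $z$ and a radius $r$, let $\lambda^z(t)=(1-2(D(t,z)/r)^\theta)_+$. Define $\zeta^z_t\in L_\al(0,1)$ by
\[
 \zeta^z_t(v):=r\lambda^z(t)\quad(\al\ge1),\qquad \zeta^z_t(v):=r\,\ind\{v<\lambda^z(t)\}\quad(\al<1).
\]
Then
\begin{equation}\label{bump}
 \zeta^z_z=r,\qquad \zeta^z_t=0\ \text{ if }D(t,z)\ge r,\qquad\|\zeta^z_s-\zeta^z_t\|_\al^\al\le4D(s,t)^\al .
\end{equation}
If the centres are at mutual distances greater than $r$, at most one bump is non-zero at any given $t$.

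To handle the large scales, fix $z_0\in T$ and put $Z_k=\{z_0\}$ for the $k\ge0$ with $2^k\ge\diam T$. Going down to $k=0$, let $Z_k\supset Z_{k+1}$ be a maximal set with mutual distances greater than $2^k$. It is a $2^k$-net, and $N(2^k)\le|Z_k|\le N(\kappa2^k)$ with $\kappa:=2^{-1/\theta}$. Put $Y_k=Z_k\setminus Z_{k+1}$ and
\[
 V:=\sum_{k\ge0}(k+1)|Y_k|=\sum_{k\ge0}(|Z_k|-1).
\]
Comparing sums with integrals gives
\begin{equation}\label{V}
 c\,(I_N(1)+N(1)-1)\le V\le C\,(I_N(\kappa)+N(\kappa)).
\end{equation}
Part (a) of the next lemma is a variant of the treatment of large scales in \cite{AL}.

\begin{lem}\label{l:coarse}
{\rm(a)} There are at most $V$ links, with $\sum_e\log(1+\rho(e)/b_e)\le CV$, such that every $x$ respecting them satisfies $|x(z)-x(z_0)|\le2$ on $Z_0$.

{\rm(b)} $\ph^*(c)\ge cV$.
\end{lem}

{\bf Proof.} (a) Link each $z\in Y_k$ to a point of $Z_{k+1}$ within distance $2^{k+1}$, with tolerance $2^{-k}$. The path from $z$ to $z_0$ uses each level at most once, and $\log(1+2^{2k+1})\le C(k+1)$.

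(b) For $z\in Y_k$, take the bump with $D=\rho$ and $r=2^k$. Let $\mathcal Z_z$ be independent $\al$-stable random measures controlled by Lebesgue measure on $(0,1)$, and put
\[
 X(t)=c_1\sum_{k\ge0}2^{-k/2}\sum_{z\in Y_k}\int\zeta^z_t\,d\mathcal Z_z .
\]
By (\ref{bump}), $\rho_X^\al\le8c_1^\al\sum_k2^{-k\al/2}\rho^\al$, so $X$ is dominated for small $c_1$. We have $X(z_0)=0$. For $z\in Y_k$, the variable $X(z)$ equals $c_12^{k/2}\mathcal Z_z((0,1))$ plus terms from levels greater than $k$. Condition successively on the higher levels. Since $\xi$ has a bounded density, for small $c$ we obtain
$\pr{\osc_TX\le c}\le\prod_k2^{-(k+1)|Y_k|/2}=2^{-V/2}$. $\Box$
\medskip

The entropy bounds will be attained on the following \emph{test space}. Given $\Psi$, let $\delta_j=\sup\{u:\Psi(u)\ge2^j\}$ for $j\ge1$, with $\sup\emptyset=0$. Then $\delta_j\downarrow0$. Let $T$ be the set of binary sequences with finitely many ones, and let $\rho(s,t)=\delta_j$ if $s$ and $t$ first differ in place $j$. This is an ultrametric, and $N(u)=2^{\#\{j:\delta_j>u\}}$. Thus $N\le\Psi$ everywhere, and $\Psi\le2N-1$ outside the set $\{\delta_j\}$. Consequently,
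\begin{equation}\label{test}
 \ph_\Psi\ge\ph^*,\qquad I_\Psi\le2I_N,\qquad J_\Psi\le2J_N .
\end{equation}
Let $T_n$ be the set of sequences that vanish after place $n$. Its covering numbers are $N_n=\min(N,2^n)$.

\section{Proofs for the Gaussian case}\label{s:pg}
\subsection{A technical lemma}
For $A\subset T$ let $w(A):=\sup\E\osc_AX$, the supremum being over all dominated Gaussian processes on $T$. The following is a form of Talagrand's majorizing measure theorem.

\begin{lem}\label{l:w}
$c\,\gamma_2(A)\le w(A)\le C\gamma_2(A)$.
\end{lem}

{\bf Proof.} The upper bound is the generic chaining bound. For the lower one we use separated trees. Such a tree is a finite family of non-empty subsets of $A$ that has a largest member, and in which any two members are nested or disjoint. Each non-minimal member $Q$ carries a number $r(Q)>0$. Its $n(Q)$ children are at mutual distances at least $r(Q)$, and $r(Q')\le r(Q)/4$ for each non-minimal child $Q'$. The size of the tree is the minimum over its branches of $\sum_Qr(Q)\sqrt{\log n(Q)}$. In any metric space, $\gamma_2(A)$ is at most $C$ times the supremum of these sizes \cite[Section 3.1]{T21}.

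Fix a tree. For a child $Q'$ of $Q$, write $r=r(Q)$ and let
\[
 u_{Q'}(t)=\min\{r/4,\ (r/2-\rho(t,Q'))_+\},\qquad t\in T.
\]
Siblings have disjoint supports, and the support of a child of $Q'$ lies within distance $r/8$ of $Q'$. Hence the members $Q'$ with $u_{Q'}(s)>0$ form a path.

Let $\delta=\rho(s,t)$, and consider the contribution of this path to $\sum|u_{Q'}(s)-u_{Q'}(t)|^2$. The members with $r\le8\delta$ contribute at most $C\delta^2$, by geometric decay. The last member contributes at most $\delta^2$. For any other member both values equal $r/4$. The same holds for the path of $t$. So $X=c\sum g_{Q'}u_{Q'}$, with independent standard normal $g_{Q'}$, is dominated.

Descend the tree, always choosing the child with the largest $g_{Q'}$, and take a point $t$ in the final member. Then $\E\osc_AX\ge\E X(t)$, and this is at least $c$ times the size of the tree. $\Box$

\subsection{Proof of Theorem~\ref{t:gm}}
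{\it Upper bound.} Cover $T$ by $M(1)$ non-empty sets with $\gamma_2\le1$, and let $X$ be dominated. For each of these sets $A$, we have $\pr{\osc_AX\le C}\ge1/2$. Link one point of each $A$ to a point of $Z_0$ within distance $1$, with tolerance $1$, and add the links of Lemma~\ref{l:coarse}(a). The total cost is at most $C(V+M(1))$.

All these events are symmetric and convex. By Royen's inequality \cite{Roy}, the probability of their intersection is at least the product of their probabilities. Thus $\ph_X(C)\le C(V+M(1))$. It remains to use (\ref{V}) and $N\le M$.
\medskip

{\it Lower bound.} In view of Lemma~\ref{l:coarse}(b), we need only show that $M(C)\le C(1+\ph^*(1/16))$. We shall cover every finite $F\subset T$ by at most $C(1+\ph^*(1/16))$ sets with $w\le C$. Since $w(A)$ is the supremum of $w$ over the finite subsets of $A$, K\"onig's lemma then gives such a cover of $T$, and Lemma~\ref{l:w} finishes the proof.

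We may assume that $w(F)>1$. Let $B(t,r)$ denote closed balls in $F$, and put
\[
 r(t):=\min\{r:w(B(t,r))>1\}>0,\qquad t\in F .
\]
Inclusion of balls shows that $|r(s)-r(t)|\le\rho(s,t)$. We use a cover of Whitney type and one of Vitali type.
\smallskip

{\it Step 1.} Let $W\subset F$ be a maximal set with $\rho(z,z')>\frac14\max(r(z),r(z'))$ for distinct $z,z'\in W$. For each $t\in F$ there is $z\in W$ with $\rho(t,z)\le\frac14(r(z)+\rho(t,z))$. Hence the sets $A_z:=B(z,r(z)/3)$, $z\in W$, cover $F$. Moreover $w(A_z)\le1$.

The functions $(r(z)/8-\rho(\cdot,z))_+$ have disjoint supports in $T$. So
\[
 X(t)=\tfrac12\sum_{z\in W}g_z\,(r(z)/8-\rho(t,z))_+
\]
is dominated, and $X(z)=g_zr(z)/16$. Fix $z'\in W$ and condition on $g_{z'}$. Anderson's inequality gives
$\pr{\osc_TX\le1/16}\le\prod_{z\ne z'}\pr{|g|\le1/r(z)}$.
Since $\pr{|g|>u}\ge ce^{-u^2}$, it follows that
\begin{equation}\label{whit}
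 \sum_{z\in W}p_z\le1+C\ph^*(1/16),\qquad p_z:=e^{-1/r(z)^2}.
\end{equation}

{\it Step 2.} Scan $F$ in the order of increasing $r$. Keep $t$ if $\rho(t,v)>2r(t)+2r(v)$ for all points $v$ kept before, and let $U$ be the resulting set. For each $t\in F$ there is $v(t)\in U$ with $\rho(t,v(t))\le4r(t)$.

Choose independent dominated processes $X^v$, $v\in U$, with $\E\osc_{B(v,r(v))}X^v>1$. By the Paley--Zygmund inequality and the equivalence of Gaussian moments, each of these oscillations exceeds $1/2$ with probability at least $c$. Let $\chi_v(t)=\min\{1,(2-\rho(t,v)/r(v))_+\}$ and
\[
 X(t)=\tfrac15\sum_{v\in U}\chi_v(t)\,(X^v(t)-X^v(v)).
\]
The increments of each summand have $L_2$-norm at most $3\rho$, and the supports of the $\chi_v$ are disjoint. Hence $X$ is dominated. On $B(v,r(v))$ it has the increments of $X^v/5$. Therefore
\begin{equation}\label{vit}
 |U|\le C\ph^*(1/10).
\end{equation}

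{\it Step 3.} We merge the sets $A_z$. Those with $r(z)\ge1$, that is $p_z\ge1/e$, are kept as they are. For each $v\in U$, split the remaining $z$ with $v(z)=v$ into groups $G$ with $\sum_Gp_z\le2$, in such a way that all groups but one have $\sum_Gp_z\ge1$. Form the union of the $A_z$ in each group. We obtain at most $|U|+e\sum_Wp_z$ sets, which by (\ref{whit}) and (\ref{vit}) is the required number.

Fix a group $G$ belonging to $v$ and a dominated $X$. Let $S_z=\max_{t\in A_z}|X(t)-X(v)|$. We have $\E S_z\le1+4r(z)\le5$ and $A_z\subset B(v,5r(z))$. For $u^2\ge50$, Gaussian concentration gives
\[
 \pr{S_z>5+u}\le p_z^{u^2/50}\le p_z\,e^{1-u^2/50}.
\]
Summing over $z\in G$ and integrating in $u$, we get $\E\max_GS_z\le C$. Hence $w(\bigcup_GA_z)\le C$. $\Box$

\subsection{Proof of Theorem~\ref{t:ge}}
Let $N_X\le\Psi$, $\rho=\rho_X$ and $n>J_\Psi(1)$. The definition of $J_\Psi$ gives $\Psi(1/2)\le e^4n$, so that $V\le C(I_\Psi(1)+n)$.

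Put $W_0=Z_0$, and let $W_k$ be a minimal $2^{-k}$-net for $k\ge1$. Link each point of $W_k$ to a nearest point of $W_{k-1}$, with tolerance $2^{1-k}u_k$, where $u_k^2=2\log_+(\Psi(2^{-k})/n)+2k$. By the choice of $n$, we have $\sum_k2^{1-k}u_k\le C$. By (\ref{h}), the total cost is at most $C\sum_k\Psi(2^{-k})e^{-u_k^2/2}\le Cn$. Adding the links of Lemma~\ref{l:coarse}(a), we get $\ph_X(C)\le C(I_\Psi(1)+n)$.

For the converse, by (\ref{test}) and Theorem~\ref{t:gm} it suffices to show that $J_N(C)\le4M$ on the test space, where $M=M(1)$. For each $n$ there is $A\subset T_n$ with $|A|\ge2^n/M$ and $\gamma_2(A)\le1$. A subset of $T_n$ of diameter at most $u$ has at most $2^n/N_n(u)$ points. So, if $2^{2^k}\le N_n(u)/(2M)$, then in any partition of $A$ into at most $2^{2^k}$ cells, at least half of the points lie in cells of diameter greater than $u$. Averaging over $t\in A$ in the definition of $\gamma_2$ gives
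\[
 1\ge\frac12\int_0^\infty\sum_{k\ge0}2^{k/2}\,\ind\Big\{2^{2^k}\le\frac{N_n(u)}{2M}\Big\}\,du
 \ge c\int_0^\infty\sqrt{\log_+\frac{N_n(u)}{4M}}\,du .
\]
Now let $n\to\infty$. $\Box$

\section{Proofs for the stable case}\label{s:ps}
In this section $\al<2$. We write $\xi\overset{d}{=}ag$, where $a>0$ is independent of $g$ and $a^2$ is $\al/2$-stable. In (\ref{lepage}), the conditional standard deviation of $X(s)-X(t)$ has the law of $\rho_X(s,t)\,a$. For a function $x$ on $T$ we use the seminorm
\[
 \|x\|:=\sup_{\rho(s,t)\le1}|x(s)-x(t)|,
\]
so that $\Omega(1)=\sup_f\int\|f\|^\al dm$.

\subsection{Technical lemmas}
The first lemma shows that $\Omega$ controls packings in random metrics.

\begin{lem}\label{l:pack}
Let $Z$ be a $1$-net for $\rho$. Let $D$ be a random distance and $\mu:T\to[1,\infty)$ a random function such that
\begin{equation}\label{mom}
 \E\big[(\mu(s)+\mu(t))D(s,t)^\al\big]\le K\rho(s,t)^\al,\qquad s,t\in T .
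\end{equation}
Let $0<r\le1$, and let $W$ be a random set whose points are at $D$-distance greater than $r$ from each other and from $Z$. Put $\mu_*(z)=\inf\{\mu(s):D(s,z)\le1\}$. Then
\[
 \E\sum_{z\in W}\mu_*(z)\le4Kr^{-\al}\Omega(1).
\]
\end{lem}

{\bf Proof.} Take the bumps of radius $r$ for $D$. On the product of the probability space, $T$ with counting measure, and $(0,1)$, define
\[
 f_t(\omega,z,v)=\ind\{z\in W\}\,\mu_*(z)^{1/\al}\,\zeta^z_t(v).
\]
At most one bump with centre $z\in W$ is non-zero at $s$, and for this bump $\mu_*(z)\le\mu(s)$. So (\ref{bump}) and (\ref{mom}) give $\|f_s-f_t\|_\al^\al\le4K\rho(s,t)^\al$. Each $z\in W$ is within $\rho$-distance $1$ of a point of $Z$, and its bump vanishes there. Hence $\|f(\omega,z,v)\|^\al\ge r^\al\mu_*(z)$ for $z\in W$. Integrate and use the definition of $\Omega$. $\Box$
\medskip

Apply the lemma with $D=\rho$, $\mu=1$, $r=1/2$, a minimal net $Z$ and a maximal $W$. This gives $N(1/2)\le N(1)+C\Omega(1)$. Also $\Omega(1/2)\le2^\al\Omega(1)$ and $I_N(1/2)\le I_N(1)+N(1/2)$. Thus
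\begin{equation}\label{doub}
 \Phi(\eps/2)\le C\Phi(\eps),\qquad\eps>0 .
\end{equation}

The second lemma says that large jumps of a dominated process are unlikely to cancel. It combines the Khatri--\v Sid\'ak inequality with association, as in \cite{Sam}.

\begin{lem}\label{l:low}
If $X$ is generated by an admissible family $f$, then $\ph_X(1)\ge c\big(\int\|f\|^\al dm-1\big)$.
\end{lem}

{\bf Proof.} By monotone convergence we may assume that $T$ is finite. Let $E=\{x:\osc_Tx\le1\}$. We claim that, for every dominated $Y$ and every $y\in\R^T$,
\begin{equation}\label{shift}
 \pr{Y+y\in E}\le\min(1,C_1/\|y\|)\,\pr{Y\in E},
\end{equation}
where $C_1$ depends only on $\al$.

Let $p(u)=\pr{Y+uy\in E}$. By Anderson's inequality, applied conditionally on $\Pi$, the function $p$ is even and non-increasing in $|u|$. Choose $s,t$ with $\rho(s,t)\le1$ and $|y(s)-y(t)|=\|y\|$, and let $g$ be independent of $Y$. Consider the events
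\[
 E_1=\{Y+gy\in E\},\qquad E_2=\{|Y(s)-Y(t)|\le1\}.
\]
Given $\Pi$, they are a symmetric convex set and a slab in a Gaussian space, so they are positively correlated. By Anderson's inequality, both conditional probabilities decrease when points are added to $\Pi$. The Harris inequality, which states that decreasing functions of a Poisson process are positively correlated \cite[Theorem 20.4]{LP}, now gives
\[
 \P(E_1\cap E_2)\ge\P(E_1)\,\P(E_2)\ge c\,\E p(g)\ge c\,p(1).
\]
On $E_1\cap E_2$ we have $|g|\le2/\|y\|$. Hence
\[
 \P(E_1\cap E_2)\le\E\big[p(g)\,\ind\{|g|\le2/\|y\|\}\big]\le2p(0)/\|y\| .
\]
This proves (\ref{shift}).

Let $n=\lfloor\int\|f\|^\al dm\rfloor$; we may assume $n\ge1$. Write $X$ as a sum of $n$ independent copies of $Y=n^{-1/\al}X$. All partial sums are dominated, so (\ref{shift}) yields
\[
 \pr{X\in E}\le\big(\E\min(1,C_1/\|Y\|)\big)^n .
\]
In the series (\ref{lepage}) for $Y$, the number of terms with seminorm greater than $2C_1$ is a Poisson variable with mean $c\,n^{-1}\int\|f\|^\al dm\ge c$. By L\'evy's inequality, $\pr{\|Y\|>2C_1}\ge c$. Thus the last expectation is at most $1-c$. $\Box$

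\subsection{Proof of Theorem~\ref{t:sm}}
The lower bound follows from Lemma~\ref{l:coarse}(b), Lemma~\ref{l:low}, (\ref{V}) and (\ref{doub}). For the upper bound, let $\Omega:=\Omega(1)<\infty$, and let $X$ be dominated and given by (\ref{lepage}). We show that $\ph_X(C)\le C\Phi(1)$, which suffices by (\ref{doub}).
\medskip

{\it Large jumps.} The number of $j$ with $\|x_j\|>1$ is a Poisson variable with mean $c\int\|f\|^\al dm\le C\Omega$. So there are no such $j$ with probability at least $e^{-C\Omega}$, independently of the other terms. It is therefore enough to treat $X'=\sum'g_jx_j$, where the prime restricts the sum to $\|x_j\|\le1$. Given $\Pi$, this process is Gaussian with Dudley metric
\[
 d(s,t)^2=\sum\nolimits'|x_j(s)-x_j(t)|^2 .
\]

{\it An auxiliary distance.} Since $\E a^\al=\infty$, the metric $d$ need not satisfy (\ref{mom}). We use instead
\[
 q(s,t):=\sum\nolimits'\|x_j\|^{2-\al}\,|x_j(s)-x_j(t)|^\al,\qquad D:=(\rho^\al+q)^{1/\al}.
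\]
Then $D$ is a distance, and
\begin{equation}\label{Eq}
 \E q(s,t)=c_\al\int_{\|f\|>0}\|f\|^{2-\al}|f_s-f_t|^\al\int_0^{1/\|f\|}y^{1-\al}\,dy\,dm\le C\rho(s,t)^\al .
\end{equation}
If $\rho(s,t)\le1$, then $|x_j(s)-x_j(t)|\le\|x_j\|$, and so $d(s,t)^2\le q(s,t)$. In particular,
\begin{equation}\label{dD}
 D(s,t)\le1\quad\Longrightarrow\quad d(s,t)^2\le D(s,t)^\al .
\end{equation}

For each $s$ fix $\pi s\in Z_0$ with $\rho(s,\pi s)\le1$, and put $\mu(s)=1+d(s,\pi s)^2$. By (\ref{Eq}), $\E\mu(s)\le C$. Every term of the sum $d(s,\pi s)^2$ is at most $1$. Hence the formula for the covariance of two Poisson sums gives
\[
 \E[\mu(s)q(s,t)]\le(\E\mu(s)+1)\,\E q(s,t).
\]
Thus (\ref{mom}) holds with $K=C$.
\medskip

{\it Chaining.} Start with $W_{-1}=Z_0$. For $k\ge0$, enlarge $W_{k-1}$ to $W_k$ by scanning a fixed enumeration of $T$ and adding every point whose $D$-distance from the points already present exceeds $2^{-k}$. Then $W_k$ is a $2^{-k}$-net for $D$. By Lemma~\ref{l:pack},
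\begin{equation}\label{Wk}
 \E\sum_{z\in W_k\setminus Z_0}\mu_*(z)\le C2^{k\al}\Omega,\qquad\mu_*\ge1 .
\end{equation}
We use three families of links. They depend only on $\Pi$, and their costs are computed for $d$.

(i) The links of Lemma~\ref{l:coarse}(a). By (\ref{h}), the expected cost of such a link is at most $C\log(1+\rho(e)/b_e)+C\,\E\log(1+a)$. The expected total is at most $CV$.

(ii) Each $z\in W_0\setminus Z_0$ is linked to a $d$-nearest point of $Z_0$, with tolerance $1$. If $D(s,z)\le1$, then (\ref{dD}) gives $d(z,Z_0)\le1+d(s,\pi s)\le2\mu(s)$. So the cost is at most $C\mu_*(z)$. By (\ref{Wk}), the expected total is at most $C\Omega$.

(iii) For $k\ge0$, each $z\in W_{k+1}\setminus W_k$ is linked to a point of $W_k$ within $D$-distance $2^{-k}$, with tolerance $2^{-k\al/4}$. By (\ref{dD}), the $d$-length of this link is at most $2^{-k\al/2}$. By (\ref{Wk}) and (\ref{h}), the expected total cost is at most $C\Omega\sum_k2^{k\al}h(2^{k\al/4})\le C\Omega$.

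If $X'$ respects all links, then $|X'(z)-X'(z_0)|\le C$ on $\bigcup_kW_k$. This set is $d$-dense by (\ref{dD}). Apply the Khatri--\v Sid\'ak inequality given $\Pi$, and then Jensen's inequality. We obtain
\[
 \pr{\osc_TX'\le C}\ge\exp\{-C(V+\Omega)\}.
\]
Finally, $V\le C\Phi(1)$ by (\ref{V}) and (\ref{doub}).
\medskip

{\it Boundedness.} If $\Omega(1)<\infty$, a dominated process is bounded with positive probability. It is then a.s.\ bounded, by the zero--one law \cite[Corollary 9.5.5]{ST}.

If $\Omega(1)=\infty$, take admissible families $f^{(n)}$, $n\ge1$, with $\int\|f^{(n)}\|^\al dm_n\ge2^n$. Their disjoint union, with the measures $2^{-n}m_n$, is admissible and has $\int\|f\|^\al dm=\infty$. Let $X$ be the process it generates. Lemma~\ref{l:low}, applied to $X/R$, shows that $\pr{\osc_TX\le R}=0$ for every $R\ge1$. $\Box$

\subsection{Proof of Proposition~\ref{p:mst}}
Let $\eps=1$ and $\tau=\rho^\al$, which is a pseudometric. Let $k_F(u)$ be the number of components of the graph on $F$ that joins points with $\tau\le u$. By Kruskal's construction, the edges counted in $\ell_F(1)$ connect any two points of $F$ with $\rho\le1$, and
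\begin{equation}\label{krus}
 \ell_F(1)=\int_0^1(k_F(u)-k_F(1))\,du .
\end{equation}
Since $\al\le1$, the maximum of $|f_s-f_t|^\al$ over such pairs is at most the sum of the same expression over these edges. Integrating and letting $F\uparrow T$ proves the upper bound.

For the lower bound we use the ``moats'' known from network design, cf.\ \cite{GW}. For $0<u<1$ and each component $Q$ at level $u$, let $f_t(u,Q)=\ind\{\tau(t,Q)<u/2\}$. The measure is Lebesgue measure in $u$ and counting measure in $Q$.

For given $t$ and $u$, at most one $Q$ has $f_t(u,Q)=1$. If $u/2>\tau(t,F)+\tau(s,t)$, then $s$ and $t$ have the same such $Q$. If $u/2\le\tau(t,F)-\tau(s,t)$, neither has one. Hence $\|f_s-f_t\|_\al^\al\le8\tau(s,t)$.

At least $k_F(u)-k_F(1)$ components $Q$ at level $u$ contain a point within distance $1$ of $F\setminus Q$, and for these $\|f(u,Q)\|=1$. By (\ref{krus}), $\ell_F(1)\le8\Omega(1)$. $\Box$

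\subsection{Proof of Theorem~\ref{t:se}}
Note that $\Psi\le J_\Psi$. By Theorem~\ref{t:sm} and (\ref{test}), it suffices to prove two inequalities:
\begin{itemize}
\item[(A)] $\Omega(1)\le CJ_N(1)$ on every space;
\item[(B)] $J_N(1)\le C(N(1)+\Omega(1))$ on the test space.
\end{itemize}

\paragraph{The case $\al\le1$.} Here $J_N(1)=\int_0^1N(u^{1/\al})\,du$. We always have $k_F(u)\le N((u/2)^{1/\al})$. On the test space, $k_{T_n}(u)=N_n(u^{1/\al})$. So (A) and (B) follow from (\ref{krus}) and Proposition~\ref{p:mst}.

\paragraph{The case $\al>1$.} Let $f$ be admissible and let $F\subset T$ be finite. Take minimal $2^{-k}$-nets, $k\ge0$, and join each point of a net to a nearest point of the previous one. Start from a net so fine that the error of approximating $(f_t)_{t\in F}$ is negligible. Each $t\in F$ is then led to a point $\bar t$ of the $1$-net with $\rho(t,\bar t)\le2$. Bounding the maximum at each level by an $\ell_\al$-sum, we get
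\[
 \big\|\max_{t\in F}|f_t-f_{\bar t}|\big\|_\al\le1+\sum_{k\ge0}2^{-k}N(2^{-k-1})^{1/\al}\le CJ_N(1)^{1/\al}.
\]

The differences $f_{\bar s}-f_{\bar t}$ span a subspace of $L_\al$ of dimension $n<N(1)$. By Lewis's theorem \cite{Lew}, it has a basis $h_1,\dots,h_n$ with $\int h_ih_jH^{\al-2}dm=\ind\{i=j\}$, where $H=(\sum h_i^2)^{1/2}$. In particular, $\int H^\al dm=n$. For $u=\sum b_ih_i$ we have $|u|\le|b|H$, where $|b|$ is the Euclidean norm. Therefore
\[
 |b|^2=\int u^2H^{\al-2}dm\le|b|^{2-\al}\|u\|_\al^\al ,
\]
and hence $|u|\le\|u\|_\al H$. If $\rho(s,t)\le1$, then $\rho(\bar s,\bar t)\le5$, so $|f_{\bar s}-f_{\bar t}|\le5H$. This proves (A).

For (B), let $m$ be the uniform measure on all infinite binary sequences $v$. Put
\[
 f_t(v)=\frac12\sum_{j\ge1}(\delta_j-\delta_{j+1})\,2^{j/\al}\,\ind\{v\text{ and }t\text{ agree in the first }j\text{ places}\}.
\]
The $j$-th term has $L_\al$-norm $(\delta_j-\delta_{j+1})/2$, so $f$ is admissible. Let $i$ be the first index with $\delta_i\le1$. Given $v$, let $t$ agree with $v$ in the first $n\ge i$ places, and let $s$ be $t$ with the $i$-th digit changed. Then $\rho(s,t)\le1$. Letting $n\to\infty$, we obtain for a.e.\ $v$
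\[
 \|f(v)\|\ge\frac12\sum_{j\ge i}(\delta_j-\delta_{j+1})2^{j/\al}=\frac12\int_0^{\delta_i}N(u)^{1/\al}\,du .
\]
Since $N=N(1)$ on $(\delta_i,1]$, (B) follows. $\Box$

\subsection{Proof of Theorem~\ref{t:q} and Corollary~\ref{c:mou}}
Since $e^{-\ph_X}=\E e^{-\psi}$, the two outer inequalities of the theorem follow from Jensen's inequality. The middle one states that
\begin{equation}\label{tau}
 \E e^{c\psi(C\eps)}\cdot\E e^{-\psi(\eps)}\le1 .
\end{equation}

{\it Reduction.} By monotone convergence we may assume that $T$ is finite. Then $\psi(\eps)$ is a continuous function of the random covariance matrix $\Sigma=\sum_jx_j\otimes x_j$, because the oscillation of a centered Gaussian vector has no atom at $\eps>0$. For positive semidefinite $Q$,
\[
 \E e^{-\operatorname{tr}(Q\Sigma)}=\exp\Big\{-c\int\langle Qf,f\rangle^{\al/2}dm\Big\}.
\]
So, if we approximate $f$ in $L_\al$ by simple functions, the matrices $\Sigma$ converge in law. By Fatou's lemma, it suffices to prove (\ref{tau}) for simple $f$. In that case we may take $X=\sum_{i\le n}a_ig_iz_i$, with fixed $z_i\in\R^T$ and independent copies $a_i$ of $a$, and condition on $(a_i)$.
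\medskip

{\it Changing the coefficients.} Write $\psi(\eps;\mathbf a)$ for the value of $\psi(\eps)$ when $(a_i)=\mathbf a$. By Anderson's inequality, it is non-decreasing in each $a_i$. For $R\ge1$, the density of $Rg$ is at least $1/R$ times that of $g$. So multiplying one $a_i$ by $R$ increases $\psi$ by at most $\log R$. Since $\psi(K\eps;\mathbf a)=\psi(\eps;\mathbf a/K)$, we get
\begin{equation}\label{lip}
 \psi(K\eps;\mathbf a)\le\psi(\eps;\mathbf a')+\sum_i\log_+\frac{a_i}{Ka_i'}\qquad\text{for all }\mathbf a,\mathbf a',K .
\end{equation}

{\it Transfer to the exponential law.} Let $\eta$ have density $\frac12e^{-|u|}$, and write $a=e^{H(\eta)}$ with $H$ increasing. Above the median of $a$, the tail $\pr{a>u}$ is comparable to $u^{-\al}$. Hence $\pr{a>Cu}\le\frac12\pr{a>u}$ there. Below the median, the stability of $a^2$ gives
\[
 \pr{a\le2^{-1/\al}u}=\pr{a_1^2+a_2^2\le u^2}\le\pr{a\le u}^2\le\tfrac12\pr{a\le u}.
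\]
So $H$ grows by at most $C$ on any interval of length $\log2$ contained in one of the two half-lines. Thus $|H(u)-H(u')|\le L(1+|u-u'|)$ for some $L=L(\al)\ge1$, and
\begin{equation}\label{H}
 (H(u)-H(u')-3L)_+\le L\,(|u-u'|-2)_+ .
\end{equation}

We now use Maurey's property $(\tau)$ of the exponential law \cite{Mau}. Let $\Lambda(u)=u^2/36$ for $|u|\le4$, and $\Lambda(u)=\frac29(|u|-2)$ otherwise. Suppose that measurable functions $G_1,G_2\ge0$ on $\R^n$ satisfy
\[
 G_1(\mathbf u)\le G_2(\mathbf u')+\sum_i\Lambda(u_i-u_i')\qquad\text{for all }\mathbf u,\mathbf u'.
\]
Then $\E e^{G_1}\,\E e^{-G_2}\le1$, where the coordinates are independent copies of $\eta$.

We have $\Lambda(u)\ge\frac29(|u|-2)_+$. By (\ref{lip}) and (\ref{H}), the hypothesis holds for $G_1=c\,\psi(e^{3L}\eps)$ and $G_2=c\,\psi(\eps)$, with $c=2/(9L)$. Since $c\le1$ and $\psi\ge0$, we have $\E e^{-G_2}\ge\E e^{-\psi(\eps)}$. This proves (\ref{tau}). $\Box$
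\medskip

{\bf Proof of Corollary~\ref{c:mou}.} Mourtada's theorem \cite[Section 1.2]{Mou}, applied given $\Pi$, states that
\[
 c\,s(K_\Pi,Cu)\le\psi(u)\le C\,s(K_\Pi,cu),\qquad 0<u<c_0\mw(K_\Pi),
\]
where $c_0>0$ is universal. For $u\ge c_0\mw(K_\Pi)$, Sudakov's inequality gives $s(K_\Pi,Cu)=0$, and Markov's inequality gives $\psi(2u/c_0)\le\log2$. Both $\psi$ and $s(K_\Pi,\cdot)$ are non-increasing. Hence, after a change of constants,
\[
 c\,s(K_\Pi,Cu)\le\psi(u)\le1+C\,s(K_\Pi,cu)\qquad\text{for all }u>0 .
\]
Take expectations and apply Theorem~\ref{t:q}. $\Box$

\subsection{Proof of Proposition~\ref{p:tree}}
If $\osc_TX\le\eps$, then $\sigma_e|\xi_e|\le\eps$ for all $e$. Since $-\log\pr{|\xi|\le u}\ge c\log(1+u^{-\al})$, the lower bound follows by independence.

Assume now that $S(\eps)<\infty$. Write $\xi_e=a_eg_e$ and condition on $(a_e)$. The squared Dudley metric is then the path length for the edge lengths $l_e=\sigma_e^2a_e^2$, and $\sum l_e<\infty$ a.s.

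Take $n\ge2$ points at mutual Dudley distances greater than $u$. If each $l_e$ is replaced by $\min(l_e,u^2)$, their path distances are still at least $u^2$. The open balls of radius $u^2/2$ around them in the resulting metric tree are disjoint, and each contains a segment of length $u^2/2$. Hence the conditional covering numbers are at most
\[
 \Psi(u):=1+2\sum_e\min(1,l_e/u^2).
\]
We have $\Psi(u/2)\le4\Psi(u)$. By Theorem~\ref{t:ge}, the conditional small deviation function at $C\eps$ is at most $C(\Psi(\eps)+I_\Psi(\eps))$. Since $\E\min(1,l_e/u^2)\le C\min(1,(\sigma_e/u)^\al)$, the mean of this bound is at most $C(1+S(\eps))$. Jensen's inequality and $S(\eps/2)\le2^\al S(\eps)$ give the upper bound. The last assertion follows from the two bounds and the zero--one law. $\Box$

\section{Concluding remarks}\label{s:con}

{\bf 1.} In Theorems~\ref{t:ge}--\ref{t:sm} the extremal process may depend on $\eps$. In Example~1 a single process attains the order for all small $\eps$. For $\al\le1$ it is the binary tree of Example~3. For $\al>1$ it is the process generated by the family $f$ used in the proof of (B), by Lemma~\ref{l:low}.
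\medskip

{\bf 2.} Suppose that $\rho$ is itself the Dudley metric of some process. Add an independent copy of that process to an extremal one and multiply the sum by $2^{-1/\al}$. By Anderson's inequality, the lower bounds in Theorems~\ref{t:gm} and~\ref{t:sm} remain valid for the class of processes with $2^{-1/\al}\rho\le\rho_X\le\rho$. Thus nothing is gained from knowing the metric up to this factor from below as well.
\medskip

{\bf 3.} Two of our answers are less explicit than the others. For $1<\al<2$, the quantity $\Omega$ is given by a variational problem, and we have no analogue of Proposition~\ref{p:mst}. Corollary~\ref{c:mou} involves the mean of a geometric characteristic of a random body. It would be interesting to express this mean directly through the family $(f_t)$.

\end{document}
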